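# A short proof of consistency and asymptotic normality of the MLE for a random walk in a Markov environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreoletti, Loukianova and Matias showed that the maximum likelihood estimator of the law of a Markov environment, computed from one trajectory of a ballistic random walk, is consistent and asymptotically normal. Their proof rests on Harris recurrence and the asymptotic theory of Markov-switching autoregressions. We give a short proof that uses neither. A monotone coupling makes the data stationary. The convergence of the score and Hessian increments follows from that of the log-likelihood increments by Taylor's formula. The proof needs only transience at the true parameter. It also shows exactly when the Fisher information is invertible.

## 1. Introduction

### 1.1 The model and the theorem

Let $S\subset(0,1)$ be compact, with a reference probability measure $\lambda$, written $da$ in integrals. "A.e." refers to $\lambda$ or $\lambda\otimes\lambda$. Let $\Theta\subset\mathbb R^d$ be compact, and let $q_\theta(a,b)$, $\theta\in\Theta$, be transition densities on $S$.

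The environment $(\omega_x)_{x\in\mathbb Z}$ is a stationary Markov chain with transition density $q_{\theta^*}$. Given $\omega$, the walk starts at $0$ and steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. The symbols $\mathbb P$ and $\mathbb E$ refer to the joint law. Put $\rho_x=(1-\omega_x)/\omega_x$. The hypotheses are as follows.

* **(H1)** $\mathbb E\log\rho_0<0$.
* **(H2)** There are constants with $0<\sigma_-\le q_\theta(a,b)\le\sigma_+<\infty$ for all $\theta,a,b$.
* **(H3)** $\theta\mapsto q_\theta(a,b)$ is continuous for all $a,b$.
* **(H4)** If $q_\theta=q_{\theta^*}$ as densities, that is a.e., then $\theta=\theta^*$.
* **(H5)** On a closed ball $B\subset\Theta$ of positive radius centred at $\theta^*$, the maps $\theta\mapsto\log q_\theta(a,b)$ are $C^2$, with first and second derivatives bounded uniformly in $\theta,a,b$.

By (H2) and Doeblin's theorem, $q_\theta$ has a unique invariant density $\mu_\theta$, and $\omega$ is ergodic. We use the version with $\mu_\theta(b)=\int\mu_\theta(a)q_\theta(a,b)\,da$ for every $b$. The reversed kernel and the negative binomial law on $\mathbb N=\{0,1,\dots\}$ are
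$$p_\theta(a,b)=\frac{\mu_\theta(b)\,q_\theta(b,a)}{\mu_\theta(a)},\qquad g_b(z,y)=\binom{z+y}{z}b^{z+1}(1-b)^y .$$

For $0\le x\le n$, let $L_x^n$ be the number of left steps from $x$ before the walk first hits $n$. Fix $\bar a\in S$. The estimator $\hat\theta_n$ is any measurable maximiser over $\Theta$ of
$$\ell_n(\theta)=\log\int_{S^n}\prod_{x=0}^{n-1}p_\theta(a_{x+1},a_x)\,g_{a_x}(L^n_{x+1},L^n_x)\,da_0\cdots da_{n-1},\qquad a_n=\bar a. \tag{1}$$

The Fisher information is defined as in [ALM]. Consider the Markov chain on $S\times\mathbb N$ that moves from $(a,z)$ to $(b,y)$ with density
$$p_{\theta^*}(a,b)\,g_b(z,y). \tag{2}$$
Let $(\omega_x,L_x)_{x\in\mathbb Z}$ be its stationary version, running from right to left. Put $\eta_x=\nabla_\theta\log p_\theta(\omega_{x+1},\omega_x)|_{\theta=\theta^*}$ and
$$\Delta=\lim_{m\to\infty}\Big(\mathbb E\Big[\sum_{x=0}^m\eta_x\,\Big|\,L_0,\dots,L_{m+1}\Big]-\mathbb E\Big[\sum_{x=1}^m\eta_x\,\Big|\,L_1,\dots,L_{m+1}\Big]\Big),\qquad I=\mathbb E\,\Delta\Delta^{\mathsf T}. \tag{3}$$
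Lemmas 2 and 4 show that these objects are well defined.

**Theorem.** *Assume (H1)–(H4).*

**(a)** *$\hat\theta_n\to\theta^*$ almost surely.*

*Assume also (H5).*

**(b)** *$-n^{-1}\nabla^2\ell_n(\hat\theta_n)\to I$ almost surely. If $I$ is invertible, then*
$$\sqrt n\,(\hat\theta_n-\theta^*)\Rightarrow\mathcal N(0,I^{-1}).$$

**(c)** *$\ker I=\{v\in\mathbb R^d:\partial_vq_{\theta^*}=0\text{ a.e.}\}$, where $\partial_v$ is the derivative in $\theta$ in the direction $v$.*

### 1.2 Previous results

For i.i.d. environments, consistency was proved in [CFLLM] and asymptotic normality in [FLM] in the ballistic case. The sub-ballistic case is treated in [FGL].

For Markov environments, (a) and (b) are the main results of Andreoletti, Loukianova and Matias [ALM, Theorems 3.4 and 3.5]. References are to the arXiv version, where $n^{-1/2}$ in Theorem 3.5 is a misprint for $n^{1/2}$. Their Assumptions 1–5, with $\theta^*$ interior, imply (H1)–(H5) respectively. Their reference measure is finite by (H2), and normalising it does not change $\ell_n$.

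Theirs is the only proof I know. It establishes positive Harris recurrence of (2) using an explicit invariant density and a Lyapunov function, and checks integrability and identifiability. It then applies the theorems of Douc, Moulines and Rydén [DMR]. Most of the work lies in that fifty-page paper, which treats more general models. It proves filter forgetting, identifies the maximiser of the limiting contrast, and proves separate limit theorems for the conditional expectations that represent the score and the Hessian. It then removes stationarity by coupling.

This method goes back to [BP, BRR] and is extended in [KS]. Another method for hidden Markov models differentiates the filter recursion and proves that the differentiated recursions are stable [LM, DM, TD].

### 1.3 What is new

The main contribution is the proof, which is simpler in three places.

1. **There is no separate stability analysis for the score or the Hessian.** The elementary forgetting bound is exponentially small and holds for every kernel bounded above and below. Third derivatives grow at most polynomially, so Taylor's formula makes the first two derivatives exponentially small. Replacing the log-kernel by its quadratic Taylor polynomial avoids any extra smoothness assumption. Forgetting of derivatives is a known phenomenon, but I have not seen this derivation in the hidden Markov literature.
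2. **There is no recurrence theory.** The counts $L_x^n$ increase to a stationary sequence and equal it except near $n$.
3. **Identifiability comes from one step of the filter.** We never study the walk under a wrong parameter.

The proof also gives more than [ALM].

* It covers sub-ballistic walks. The proof in [ALM] uses $\sum_n\mathbb E\rho_1\cdots\rho_n<\infty$. This is asserted there to follow from (H1) for dependent environments, but it can fail. Take $S=\{1/3,8/9\}$ and let the chain keep its state with probability $3/4$. Then $\mathbb E\log\rho_0=-\log2$, while $\mathbb E\rho_1\cdots\rho_n\ge(3/2)^{n-1}$.
* Almost sure convergence is proved along the walk itself. In [ALM] the data are replaced by a branching process with the same law for each fixed $n$. We cover that version too.
* No regularity of $\mu_\theta$ is assumed.
* Part (c) is an explicit invertibility criterion, which [ALM] lacks. For ordinary hidden Markov models, a general criterion is given in [D].

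Several ideas are borrowed. The branching recursion is from [KKS], and the monotone construction is that of Loynes [L]. Conditioning on the infinite past is from [BP]. Centring the likelihood to avoid moment conditions appears in [FGL], and identification by moments in [CFLLM]. Section 5 follows the classical arguments of Wald and Cramér.

### 1.4 Results used without proof

Besides textbook facts (Doeblin's theorem, Birkhoff's theorem, martingale convergence and Weierstrass approximation), we use two results.

* In a stationary ergodic environment satisfying (H1), the walk tends to $+\infty$ almost surely [A]. We use this only to know that the walk hits every $n\ge1$.
* If $(\zeta_k)$ is a stationary ergodic sequence of square-integrable martingale differences in $\mathbb R^d$, then $n^{-1/2}\sum_{k=1}^n\zeta_k\Rightarrow\mathcal N(0,\mathbb E\zeta_1\zeta_1^{\mathsf T})$. This is the Billingsley–Ibragimov theorem [B] with the Cramér–Wold device.

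## 2. A deterministic lemma

Let $\mathcal C$ be either of two Banach spaces: $C(\Theta)$ with the supremum norm, or $C^2(B)$ with the norm
$$\|F\|=\sup\{|\partial_v^jF(\theta)|:\ \theta\in B,\ |v|=1,\ j=0,1,2\}.$$
Statements involving $\|\cdot\|$ hold in the first space, and in the second when (H5) is assumed. The letter $C$ denotes non-random constants that may change from line to line.

Let $k_\theta(a,b)$ be positive Borel functions on $S^2$, not necessarily transition densities. Suppose that, for all $a,b$, the map $\theta\mapsto\log k_\theta(a,b)$ belongs to $\mathcal C$ and has norm at most $M$, where $M>0$. For probability measures $\alpha$ and $h=(h_0,h_1,\dots)$ on $S$, define
$$K_i\varphi(a)=\int k_\theta(a,b)\varphi(b)\,h_i(db),\qquad F_{m,\alpha}[h](\theta)=\log\frac{\alpha(K_m\cdots K_1K_0\mathbf 1)}{\alpha(K_m\cdots K_1\mathbf 1)}\quad(m\ge0).$$
For $m=0$ the denominator is $1$. The numerator is
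$$\int\prod_{i=0}^mk_\theta(a_{i+1},a_i)\;h_0(da_0)\cdots h_m(da_m)\,\alpha(da_{m+1}). \tag{4}$$
By dominated convergence $F_{m,\alpha}[h]\in\mathcal C$, and in the $C^2$ case we may differentiate under the integral sign.

**Lemma 1.** *There are constants $C$ and $r\in(0,1)$, depending only on $M$, such that for every $h$ there is $F[h]\in\mathcal C$ with*
$$\|F[h]\|\le C,\qquad\|F_{m,\alpha}[h]-F[h]\|\le Cr^m\quad\text{for all }m\text{ and }\alpha.$$

*Proof.* We drop $h$ from the notation. Since $\|F_{0,\alpha}\|\le C$ and $\mathcal C$ is complete, it suffices to prove
$$\|F_{m+1,\beta}-F_{m,\alpha}\|\le Cr^m\quad\text{for all }m,\alpha,\beta. \tag{5}$$

*Step 1: values.* This is the classical Doeblin argument; compare [DMR, Lemma 1]. Fix any kernel $k$ with $|\log k|\le M$. Put
$$W_m=K_m\cdots K_1\mathbf 1,\qquad R_m=\frac{K_m\cdots K_0\mathbf 1}{W_m},\qquad J_m=[\inf R_m,\sup R_m].$$
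Then $J_0\subset[e^{-M},e^M]$ and
$$R_{m+1}(a)=\frac{\int R_m(b)\,k(a,b)W_m(b)\,h_{m+1}(db)}{\int k(a,b)W_m(b)\,h_{m+1}(db)} .$$
Thus $R_{m+1}(a)$ is an average of $R_m$. For every $a$, the averaging measure dominates $e^{-2M}$ times the same probability measure, namely the one proportional to $W_mh_{m+1}$. Hence $J_{m+1}\subset J_m$ and $|J_{m+1}|\le(1-e^{-2M})|J_m|$.

Also $e^{F_{m,\alpha}}=\alpha(R_mW_m)/\alpha(W_m)\in J_m$, and $\log$ is $e^M$-Lipschitz on $J_0$. Therefore
$$|F_{m+1,\beta}-F_{m,\alpha}|\le e^{2M}(1-e^{-2M})^m. \tag{6}$$
This proves (5) in $C(\Theta)$.

*Step 2: derivatives.* Fix $\theta\in B$ and a unit vector $v$. For $|t|\le1$ put
$$\phi_t=\log k_\theta+t\,\partial_v\log k_\theta+\tfrac12t^2\,\partial_v^2\log k_\theta .$$
Let $G(t)$ be the difference $F_{m+1,\beta}-F_{m,\alpha}$ computed with the kernel $e^{\phi_t}$. Differentiating (4) shows that
$$G^{(j)}(0)=\partial_v^j(F_{m+1,\beta}-F_{m,\alpha})(\theta),\qquad j=0,1,2.$$
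Since $|\phi_t|\le3M$, the bound (6), with $3M$ in place of $M$, gives
$$\sup|G|\le Cs^{3m},\qquad s=(1-e^{-6M})^{1/3}<1 .$$

Next, $G$ is a signed sum of four functions $\log\psi$. In each, $\psi(t)$ is the integral of $e^{H_t}$ against a fixed probability measure, and $H_t$ is a sum of at most $m+2$ terms $\phi_t(a_{i+1},a_i)$. So $|H_t'|,|H_t''|\le2M(m+2)$ and $H_t'''=0$. It follows that $|\psi^{(j)}|\le C(m+2)^j\psi$ for $j\le3$. From
$$(\log\psi)'''=\frac{\psi'''}{\psi}-3\frac{\psi'\psi''}{\psi^2}+2\Big(\frac{\psi'}{\psi}\Big)^3$$
we obtain $\sup|G'''|\le C(m+2)^3$.

For $0<t\le1$, Taylor's formula gives
$$\big|G(\pm t)-G(0)\mp tG'(0)-\tfrac12t^2G''(0)\big|\le\tfrac16t^3\sup|G'''| .$$
Adding and subtracting the two expansions yields the Landau–Kolmogorov type inequality
$$|G'(0)|+|G''(0)|\le5t^{-2}\sup|G|+t\sup|G'''| .$$
Take $t=s^m$. The right side is at most $C(m+2)^3s^m$, which proves (5) in $C^2(B)$ with $r=(1+s)/2$. ∎

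Apply the lemma first with $k=q$ and $h=(\delta_b,\lambda,\lambda,\dots)$. For a given $\theta$, the choice $\alpha=\mu_\theta\lambda$ makes $F_{m,\alpha}[h](\theta)=\log\mu_\theta(b)$ for every $m$. So $F[h]$ is the function $\theta\mapsto\log\mu_\theta(b)$, which is therefore bounded in $\mathcal C$ uniformly in $b$.

Hence the reversed kernel $p$ also satisfies the hypothesis of Lemma 1. **From now on $k=p$.**

## 3. The log-likelihood is almost an ergodic sum

Given $\omega$, let $\xi_{x,i}$, for $x\in\mathbb Z$ and $i\in\mathbb N$, be independent with $\mathbb P(\xi_{x,i}=j\mid\omega)=\omega_x(1-\omega_x)^j$. The sequence $(\omega_x,(\xi_{x,i})_i)_{x\in\mathbb Z}$ is stationary and ergodic, since it can be built site by site from $\omega$ and an independent i.i.d. sequence.

Realise the walk as follows. Its successive steps from $x$ are $\xi_{x,0}$ left steps, one right step, $\xi_{x,1}$ left steps, one right step, and so on.

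Let $0\le x<n$. Before hitting $n$, the walk steps from $x$ to $x+1$ exactly $L_{x+1}^n+1$ times, and its last step from $x$ is to the right. Thus
$$L_n^n=0,\qquad L_x^n=\Phi_x(L_{x+1}^n),\qquad\text{where }\ \Phi_x(z)=\sum_{i=0}^z\xi_{x,i}. \tag{7}$$
We use this recursion to define $L_x^n$ for all integers $x\le n$.

**Lemma 2.**

*(i) Almost surely, $L_x^n$ increases to a finite limit $L_x$ as $n\to\infty$. The sequence $(\omega_x,L_x)$ is stationary and ergodic. Read from right to left, it is the unique stationary version of the chain (2).*

*(ii) Let $D_n=\min\{j\ge0:L_{n-j}=0\}$. Then $D_n$ is almost surely finite, its law does not depend on $n$, and $D_n/n\to0$ almost surely. Moreover $L_x^n=L_x$ for all $x\le n-D_n$.*

*Proof.* (i) The maps $\Phi_x$ are nondecreasing, so $L_x^n=\Phi_x\circ\dots\circ\Phi_{n-1}(0)$ is nondecreasing in $n$. Since $\mathbb E[\Phi_x(z)\mid\omega]=(z+1)\rho_x$, we have
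$$\mathbb E[L_x\mid\omega]=\sum_{j\ge x}\rho_x\cdots\rho_j .$$
By (H1) and Birkhoff's theorem, the terms decay exponentially almost surely. So $L_x$ is finite, and $L_x=\Phi_x(L_{x+1})$.

Each $L_x$ is the same function of $(\xi_{x+j,i})_{j,i\ge0}$, which gives stationarity and ergodicity. Given all variables at sites to the right of $x$, the density of $\omega_x$ is $p_{\theta^*}(\omega_{x+1},\cdot)$. Given also $\omega_x$, the law of $\Phi_x(z)$ is $g_{\omega_x}(z,\cdot)$. This is the transition (2).

For uniqueness, let $\pi$ be invariant for (2). Its first marginal is $\mu_{\theta^*}\lambda$. Choose $U_n$ with $(\omega_n,U_n)\sim\pi$, conditionally independent of everything else given $\omega_n$, and put $V_n=\Phi_0\circ\dots\circ\Phi_{n-1}(U_n)$. Then $(\omega_0,V_n)\sim\pi$ and $V_n\ge L_0^n$. Also
$$\mathbb E[V_n-L_0^n\mid\omega,U_n]=U_n\rho_0\cdots\rho_{n-1}\to0\quad\text{in probability.}$$
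So $V_n\to L_0$ in probability, and $\pi$ is the law of $(\omega_0,L_0)$.

(ii) We have $\mathbb P(L_0=0)=\mathbb E\,\omega_0^{L_1+1}>0$. By Birkhoff's theorem, the zeros of $L$ have a positive limiting density in both directions. So $D_n$ is finite, and for each $\varepsilon>0$ the interval $[(1-\varepsilon)n,n]$ contains a zero for all large $n$. Thus $D_n/n\to0$. The law of $D_n$ is constant by stationarity.

Since $0\le L_x^n\le L_x$, the two sequences agree at $x=n-D_n$. They obey the same recursion, so they agree at every smaller $x$. ∎

Let $h_x$ be the probability measure on $S$ proportional to $g_b(L_{x+1},L_x)\,db$, and put
$$f_x=F[h_x,h_{x+1},\dots].$$
The $f_x$ form a stationary ergodic sequence in $\mathcal C$, with $\|f_x\|\le C$.

**Proposition 3.** *There are random variables $c_n$, not depending on $\theta$, such that almost surely*
$$\Big\|\ell_n-c_n-\sum_{x=0}^{n-1}f_x\Big\|\le C(1+D_n)\qquad\text{for all }n\ge1 .$$

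*Proof.* For $x<n$, let $h_x^n$ be the probability measure proportional to $g_b(L_{x+1}^n,L_x^n)\,db$. For $x\ge n$, put $h_x^n=\lambda$. Let $c_n=\sum_{x=0}^{n-1}\log\int g_b(L^n_{x+1},L^n_x)\,db$. By (1), (4) and telescoping,
$$\ell_n-c_n=\sum_{x=0}^{n-1}F_{n-1-x,\,\delta_{\bar a}}[h_x^n,h_{x+1}^n,\dots].$$
By Lemma 1, this is within $C/(1-r)$ of $\sum_{x=0}^{n-1}f_x^n$, where $f_x^n=F[h_x^n,h_{x+1}^n,\dots]$.

Suppose $m=n-D_n-1-x\ge0$. By Lemma 2(ii), $h_j^n=h_j$ for $x\le j\le x+m$. So $f_x^n$ and $f_x$ have the same approximation $F_{m,\lambda}$, and $\|f_x^n-f_x\|\le2Cr^m$. At most $D_n$ indices $x$ remain, and for those $\|f_x^n-f_x\|\le2C$. Summing over $x$ finishes the proof. ∎

## 4. The stationary term

Let $\mathcal G_x=\sigma(L_x,L_{x+1},\dots)$, and define the predictor
$$\nu_x^\theta(b)=\exp\big(F[\delta_b,h_{x+1},h_{x+2},\dots](\theta)\big).$$
It is positive, $\mathcal G_{x+1}$-measurable, and bounded in $\mathcal C$ uniformly in $b$. It satisfies
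$$\int\nu_0^\theta(b)\,db=1,\qquad e^{f_0(\theta)}=\int\nu_0^\theta(a)\,h_0(da), \tag{8}$$
$$e^{f_0(\theta)}\,\nu_{-1}^\theta(b)=\int\nu_0^\theta(a)\,p_\theta(a,b)\,h_0(da). \tag{9}$$
To check these identities, replace $F$ by $F_{m,\lambda}$ in $f_0$ and $\nu_0$, and by $F_{m+1,\lambda}$ in $\nu_{-1}$. They then follow from (4), Fubini's theorem and $\int p_\theta(a,b)\,db=1$. Now let $m\to\infty$.

Put
$$P_\theta(y)=\int\nu_0^\theta(b)\,g_b(L_1,y)\,db,\qquad y\in\mathbb N .$$
By (8), this is a strictly positive probability distribution on $\mathbb N$, and
$$f_0(\theta)-f_0(\theta^*)=\log\frac{P_\theta(L_0)}{P_{\theta^*}(L_0)} . \tag{10}$$

**Lemma 4.** *$P_{\theta^*}$ is the conditional law of $L_0$ given $\mathcal G_1$. Under (H5), the limit in (3) exists in $L^\infty$, and $\Delta=\nabla f_0(\theta^*)$.*

*Proof.* Let $\alpha_m$ be the conditional law of $\omega_{m+1}$ given $L_{m+1}$ under $\mathbb P$. Let $j\in\{0,1\}$. By (2) and Bayes' formula, the conditional law of $(\omega_j,\dots,\omega_{m+1})$ given $L_j,\dots,L_{m+1}$ is proportional to
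$$\alpha_m(da_{m+1})\prod_{x=j}^mp_{\theta^*}(a_{x+1},a_x)\,h_x(da_x). \tag{11}$$
Taking $j=1$ and making one more transition gives
$$\mathbb P(L_0=y\mid L_1,\dots,L_{m+1})=\int\exp\big(F_{m,\alpha_m}[\delta_b,h_1,h_2,\dots](\theta^*)\big)\,g_b(L_1,y)\,db .$$
The left side tends to $\mathbb P(L_0=y\mid\mathcal G_1)$ by martingale convergence. The right side tends to $P_{\theta^*}(y)$ by Lemma 1, which is uniform in $\alpha$ and $h$.

Now differentiate $F_{m,\alpha_m}[h_0,h_1,\dots]$ at $\theta^*$ under the integral signs, with $\alpha_m$ fixed. By (11) for $j=0$ and $j=1$, the gradient is exactly the expression under the limit in (3). By Lemma 1, it converges uniformly to $\nabla f_0(\theta^*)$. ∎

The next lemma says that the counts determine the hidden quantities.

**Lemma 5.**

*(i) If $u$ is a bounded Borel function on $S$, and $\int u(b)g_b(z,y)\,db=0$ for one $z$ and all $y$, then $u=0$ a.e.*

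*(ii) Let $w$ be a bounded non-random Borel function on $S^2$. Suppose that, almost surely, $\int\nu_0^{\theta^*}(a)\,w(a,b)\,h_0(da)=0$ for a.e. $b$. Then $w=0$ a.e.*

*Proof.* (i) The signed measure $u(b)b^{z+1}\,db$ annihilates every $(1-b)^y$, hence every polynomial. By Weierstrass' theorem it is zero.

(ii) Let $A_y\in\mathcal G_1$ be the event that $\int\nu_0^{\theta^*}(a)\,w(a,b)\,g_a(L_1,y)\,da=0$ for a.e. $b$. By the hypothesis and Lemma 4,
$$0=\mathbb P(A_y^c\cap\{L_0=y\})=\mathbb E\big[\mathbf 1_{A_y^c}P_{\theta^*}(y)\big].$$
Since $P_{\theta^*}(y)>0$, every $A_y$ has probability one. Fix an outcome in $\bigcap_yA_y$. For a.e. $b$, part (i) applies to $u(a)=\nu_0^{\theta^*}(a)w(a,b)$. As $\nu_0^{\theta^*}>0$, we get $w=0$ a.e. ∎

## 5. Proof of the theorem

We use the uniform form of Birkhoff's theorem. For a stationary ergodic sequence of uniformly bounded random continuous functions on a compact metric space, the averages converge almost surely uniformly to the mean, which is continuous. To prove it, apply Birkhoff's theorem at the points of a finite $\delta$-net and to the modulus of continuity at scale $\delta$. The mean of that modulus tends to $0$ with $\delta$ by bounded convergence.

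### (a) Consistency

By Proposition 3 in $C(\Theta)$ and $D_n/n\to0$,
$$n^{-1}(\ell_n-c_n)\to\mathbb Ef_0\quad\text{uniformly on }\Theta,\text{ almost surely.}$$
So every limit point of $\hat\theta_n$ maximises the continuous function $\mathbb Ef_0$. It remains to show that $\theta^*$ is the only maximiser.

By (10), Lemma 4 and Jensen's inequality,
$$\mathbb Ef_0(\theta^*)-\mathbb Ef_0(\theta)=\mathbb E\sum_yP_{\theta^*}(y)\log\frac{P_{\theta^*}(y)}{P_\theta(y)}\ge0 .$$
Suppose equality holds. Then $P_\theta=P_{\theta^*}$ almost surely. Hence, almost surely, $f_0(\theta)=f_0(\theta^*)$ by (10), and $\nu_0^\theta=\nu_0^{\theta^*}$ a.e. by Lemma 5(i). By stationarity, also $\nu_{-1}^\theta=\nu_{-1}^{\theta^*}$ a.e.

Subtracting (9) at $\theta^*$ from (9) at $\theta$ now gives the hypothesis of Lemma 5(ii) for $w=p_\theta-p_{\theta^*}$. So $p_\theta=p_{\theta^*}$ a.e. This kernel is bounded below, so it has only one invariant density, and $\mu_\theta=\mu_{\theta^*}$ a.e. Therefore $q_\theta=q_{\theta^*}$ a.e., and $\theta=\theta^*$ by (H4). ∎

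### (b) Asymptotic normality

The first two derivatives of $\nu_0^\theta(b)$ are bounded, and $\sum_yg_b(L_1,y)=1$. So (8) gives
$$\sum_y\nabla^jP_\theta(y)=\int\nabla^j\nu_0^\theta(b)\,db=0,\qquad j=1,2 .$$
By (10),
$$\nabla f_0=\frac{\nabla P_\theta(L_0)}{P_\theta(L_0)},\qquad\nabla^2f_0+\nabla f_0\nabla f_0^{\mathsf T}=\frac{\nabla^2P_\theta(L_0)}{P_\theta(L_0)} .$$
Set $\theta=\theta^*$ and condition on $\mathcal G_1$. Lemma 4 yields
$$\mathbb E[\nabla f_0(\theta^*)\mid\mathcal G_1]=0,\qquad\mathbb E\nabla^2f_0(\theta^*)=-I .$$

Thus $(\nabla f_{-k}(\theta^*))_{k\ge1}$ is a bounded stationary ergodic martingale difference sequence for the filtration $(\mathcal G_{-k})$, with covariance $I$. By stationarity, its $n$th partial sum has the same law as $\sum_{x=0}^{n-1}\nabla f_x(\theta^*)$. Also $D_n/\sqrt n\to0$ in probability, because the law of $D_n$ is fixed. The martingale central limit theorem and Proposition 3 in $C^2(B)$ give
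$$n^{-1/2}\nabla\ell_n(\theta^*)\Rightarrow\mathcal N(0,I). \tag{12}$$

The same proposition gives $n^{-1}\nabla^2\ell_n\to\mathbb E\nabla^2f_0$ uniformly on $B$, almost surely. The limit is continuous and equals $-I$ at $\theta^*$. By (a), both $-n^{-1}\nabla^2\ell_n(\hat\theta_n)$ and
$$I_n=-\frac1n\int_0^1\nabla^2\ell_n\big(\theta^*+t(\hat\theta_n-\theta^*)\big)\,dt$$
are defined for large $n$ and converge to $I$ almost surely.

For large $n$, $\hat\theta_n$ is interior to $B$, so $\nabla\ell_n(\hat\theta_n)=0$. Hence
$$I_n\,\sqrt n\,(\hat\theta_n-\theta^*)=n^{-1/2}\nabla\ell_n(\theta^*).$$
If $I$ is invertible, (12) and Slutsky's lemma give the limit $\mathcal N(0,I^{-1})$. ∎

**Remark (the branching process).** The branching process of [ALM] is $Z_k=L_{-k}^0$, $k\ge0$. The log-likelihood of $Z_0,\dots,Z_n$ is $\ell_n$ with all sites shifted by $-n$. Proposition 3 therefore holds for it with $\sum_{x=-n}^{-1}f_x$ as the sum and $D_0$ in place of $D_n$. The proofs of (a) and (b) then apply unchanged.

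This completes the proof of the theorems of [ALM]. The remaining part is additional.

### (c) The kernel of the information matrix

All derivatives below are taken at $\theta^*$. By Lemma 4 and (10),
$$v^{\mathsf T}Iv=\mathbb E(\partial_vf_0)^2=\mathbb E\sum_y\frac{(\partial_vP(y))^2}{P_{\theta^*}(y)} .$$
Suppose this vanishes. Then, almost surely, $\partial_vf_0=0$ and $\partial_vP(y)=0$ for all $y$. Lemma 5(i) gives $\partial_v\nu_0=0$ a.e., and stationarity gives $\partial_v\nu_{-1}=0$ a.e. Differentiating (9) yields the hypothesis of Lemma 5(ii) for $w=\partial_vp$. So $\partial_vp=0$ a.e.

Conversely, suppose $\partial_vp=0$ a.e. The $h_x$ are absolutely continuous with respect to $\lambda$, so $\partial_vF_{m,\lambda}[h_0,h_1,\dots]=0$ for every $m$. By Lemma 1, $\partial_vf_0=0$, and hence $Iv=0$.

It remains to show that $\partial_vp=0$ a.e. if and only if $\partial_vq=0$ a.e. Assume either one, and differentiate the invariance equation for that kernel. This shows that $\mu_{\theta^*}+\varepsilon\,\partial_v\mu$ is an invariant probability density for small $\varepsilon$. By uniqueness, $\partial_v\mu=0$ a.e. Differentiating $\mu_\theta(a)p_\theta(a,b)=\mu_\theta(b)q_\theta(b,a)$ now gives the other condition. ∎

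For example, in the two-state model of [ALM, Example 2], the two partial derivatives of the transition matrix are linearly independent. So $I$ is invertible at every interior parameter satisfying (H1).
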